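\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym,enumerate}
\usepackage{hyperref}

\newcommand{\bF}{{\mathbf F}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\QQQ}{\mathsf{Q}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\acd}{\operatorname{acd}}
\newcommand{\bs}{\operatorname{bs}}
\newcommand{\sol}{\operatorname{sol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Navarro's conjecture]{The largest character degree of finite groups and Navarro's conjecture}
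\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro conjectured that the product of the largest character degrees of the Sylow subgroups of a finite solvable group $G$, one for each prime, is at most the largest character degree $b(G)$ of $G$. We show that this is false. On the other hand, we prove that this product is at most $b(G)^2$ for every finite group, and that the conjecture holds when all the $p$-lengths of $G$ are at most one. We also answer a question of Moret\'o on the average character degree of a quotient.
\end{abstract}

\maketitle

\section{Introduction}

Let $b(G)$ be the largest degree of an irreducible character of a finite group $G$. In \cite{glu}, D. Gluck proved that the index of the Fitting subgroup $\bF(G)$ is bounded by a fixed power of $b(G)$, and he conjectured that $|G:\bF(G)|\leq b(G)^2$ when $G$ is solvable. His bound was improved by A. Moret\'o and T. Wolf \cite{mowo} and by Y. Yang \cite{yan}, and a refinement of the conjecture in terms of average degrees was proposed by Moret\'o in \cite{mor}. Gluck's conjecture has recently been proved by B. Zhang \cite{zha}.

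Both \cite{mowo} and \cite{yan} study a second problem together with Gluck's. Let $G_p$ be a Sylow $p$-subgroup of $G$ and put
$$
\bs(G)=\prod_{p}b(G_p).
$$
Each factor is at most $b(G)$, and $\bs(G)=b(G)$ when $G$ is nilpotent. G. Navarro conjectured that
$$
\bs(G)\leq b(G)
$$
for every solvable group $G$. This was published in 2003 as Conjecture 5 of \cite{syl}. Our first result settles the conjecture in the negative.

\begin{thmA}
There is a solvable group $G$ of order $2^3\cdot 3^{10}$ and Fitting height $3$ with $b(G)=108$ and $\bs(G)=162$. Consequently, there is no constant $C$ such that $\bs(G)\leq C\,b(G)^{1.08}$ for all solvable groups $G$.
\end{thmA}

The prime $3$ is not essential. In Example \ref{mer} we construct a counterexample that is a $\{2,q\}$-group for each Mersenne prime $q$.

It remains to see how large $\bs(G)$ can be. As far as we know, all the previous bounds come from the inequalities
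$$
\bs(G)\leq b(\bF(G))\,|G:\bF(G)|\leq b(G)\,|G:\bF(G)|.
$$
For solvable groups, this led to $\bs(G)\leq b(G)^4$ in Corollary 2.8 of \cite{mowo} and to $\bs(G)\leq b(G)^{3.596}$ in \cite{yan}. Zhang's theorem lowers the exponent to $3$. For arbitrary finite groups, the bound $|G:\bF(G)|\leq b(G)^4$ of \cite{chmn} gives the exponent $5$. We use a different approach, which does not involve the index of the Fitting subgroup or any large orbit theorem.

\begin{thmB}
Let $G$ be any finite group. Then $\bs(G)\leq b(G)^2$.
\end{thmB}

For solvable groups the proof needs only Clifford theory. In general it also uses a theorem of R. Guralnick and G. Robinson \cite{gr} on the commuting probability, which depends on the classification of finite simple groups. The same argument proves Navarro's inequality for a large class of solvable groups.

\begin{thmC}
Let $G$ be a solvable group whose $p$-length is at most one for every prime $p$. Then $\bs(G)\leq b(G)$. In particular, this holds if $G$ has Fitting height at most $2$.
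\end{thmC}

The group in Theorem A has $2$-length one and $3$-length two. Thus the conjecture fails at the first Fitting height and the first $p$-length not covered by Theorem C.

Theorems B and C are proved by comparing a group with the projective characters of its inertia subgroups. A comparison of the same kind applies to averages. Following \cite{mor}, let $\acd(G)$ be the average degree of the irreducible characters of $G$. If $N\trianglelefteq G$ and $\theta\in\Irr(N)$, let $\acd(G|\theta)$ be the average degree of those that lie over $\theta$. Question 5.1 of \cite{mor} asks whether $\acd(G/N)$ is bounded in terms of $\acd(G)$, and whether it is even at most $\acd(G)$. The answers are yes and no, respectively.

\begin{thmD}
Let $G$ be a finite group, $N\trianglelefteq G$ and $\theta\in\Irr(N)$. Then
$$
\acd(G/N)\leq\left(\frac{\acd(G|\theta)}{\theta(1)}\right)^2.
$$
In particular, $\acd(G/N)\leq\acd(G)^2$. The exponent $2$ is best possible.
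\end{thmD}

We do not settle the refinement of Gluck's conjecture proposed in \cite{mor}. All our groups are finite, $k(G)$ is the number of conjugacy classes of $G$, and $\sol(G)$ is its solvable radical. Other notation is as in \cite{isa}.

\section{Proof of Theorem A}

We begin by constructing the group. Let $E=\langle x,y\rangle$ be the extraspecial group of order $27$ and exponent $3$. It has nine linear characters and two irreducible characters $\xi$ and $\overline{\xi}$ of degree $3$. These two lie over the two nonprincipal characters of $\bZ(E)$. The automorphism $t$ of $E$ that inverts $x$ and fixes $y$ also inverts $\bZ(E)$, so it interchanges $\xi$ and $\overline{\xi}$.

Put $W=E\times E\times E$. Let $V$ be the four-group consisting of the automorphisms $(t^i,t^j,t^k)$ of $W$ with $i+j+k$ even. Let $c$ be the automorphism that permutes the three factors cyclically. Then $A=V\langle c\rangle\cong\AAA_4$. Let $X=\SL_2(3)$ act on $W$ by means of an isomorphism $X/\bZ(X)\cong A$, and put
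$$
G=W\rtimes X.
$$
This is a solvable group of order $2^3\cdot3^{10}$. Its Fitting subgroup is $F=W\times\bZ(X)$ and $G/F\cong\AAA_4$, so its Fitting height is $3$.

\begin{lem}
\label{b}
With this notation, $b(G)=108$.
\end{lem}

\begin{proof}
Let $\chi\in\Irr(G)$ lie over $\theta\times\varepsilon\in\Irr(F)$, where $\theta\in\Irr(W)$ and $\varepsilon\in\Irr(\bZ(X))$. Note that $\varepsilon$ is linear and $G$-invariant. If $\theta(1)\leq9$, then
$$
\chi(1)\leq|G:F|\,\theta(1)\leq12\cdot9=108.
$$
Otherwise $\theta(1)=27$, and $\theta$ is one of the eight characters $\xi_1\times\xi_2\times\xi_3$ with $\xi_i\in\{\xi,\overline{\xi}\}$. The group $V$ acts semiregularly on this set. Hence the size of the $A$-orbit of $\theta$ is a multiple of $4$ that divides $12$ and is at most $8$, so it is $4$. Therefore the inertia group $T$ of $\theta\times\varepsilon$ has index $4$ in $G$, and $|T:F|=3$. By Corollaries 11.22 and 6.17 of \cite{isa}, all the irreducible characters of $T$ over $\theta\times\varepsilon$ have degree $27$. By Clifford's correspondence, $\chi(1)=4\cdot27=108$.
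\end{proof}

Now we complete the proof of Theorem A.

\begin{thm}
With this notation, $\bs(G)=162$. If $G^n$ is the direct product of $n$ copies of $G$, then $\bs(G^n)/b(G^n)^{1.08}$ tends to infinity with $n$.
\end{thm}

\begin{proof}
A Sylow $2$-subgroup of $G$ is isomorphic to $\QQQ_8$, so $b(G_2)=2$. A Sylow $3$-subgroup is isomorphic to $W\langle c\rangle=E\wr\CCC_3$. The character $\xi\times\xi\times\overline{\xi}$ of $W$ is not fixed by $c$, so it induces to an irreducible character of degree $81=3\,b(W)$. Hence $b(G_3)=81$ and $\bs(G)=162$. The last assertion follows from Lemma \ref{b}, because $b$ and $\bs$ are multiplicative on direct products and $108^{1.08}<158$.
\end{proof}

\section{Bounding the product of the Sylow degrees}

In this section we prove Theorems B and C. For the sake of induction, we work with projective characters. Given a factor set $\alpha$ of a group $X$ with values in $\mathbb{C}^\times$, let $\Irr_\alpha(X)$ be the set of its irreducible projective characters with factor set $\alpha$. Let $b_\alpha(X)$ be the largest of their degrees, which depends only on the cohomology class of $\alpha$. We use the same letter for the restriction of $\alpha$ to a subgroup, and we put
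$$
\bs_\alpha(X)=\prod_p b_\alpha(X_p).
$$
This does not depend on the choice of the Sylow subgroups.

Replacing $\alpha$ by a cohomologous factor set if necessary, there are a finite group $\widehat{X}$, a central subgroup $Z$ with $\widehat{X}/Z=X$, and a character $\zeta\in\Irr(Z)$ such that $\Irr_\alpha(Y)$ is identified with $\Irr(\widehat{Y}|\zeta)$ for every $Y\leq X$. Here $\widehat{Y}$ is the preimage of $Y$. (See Chapter 11 of \cite{isa}.) The first lemma records the standard facts that we need.

\begin{lem}
\label{cli}
Let $\alpha$ be a factor set of $X$.
\begin{enumerate}[(i)]
\item
We have $\sum_{\psi\in\Irr_\alpha(X)}\psi(1)^2=|X|$ and $|\Irr_\alpha(X)|\leq k(X)$.
\item
If $Y\leq X$, then $b_\alpha(Y)\leq b_\alpha(X)\leq|X:Y|\,b_\alpha(Y)$.
\item
Let $N\trianglelefteq X$, let $\theta\in\Irr_\alpha(N)$ and let $T$ be the stabilizer of $\theta$ in $X$. There is a factor set $\beta$ of $T/N$ with the following property. Whenever $N\leq Y\leq X$, the degrees of the members of $\Irr_\alpha(Y)$ that lie over $\theta$, counted with multiplicities, are
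$$
|Y:Y\cap T|\,\theta(1)\,\eta(1),\qquad \eta\in\Irr_\beta((Y\cap T)/N).
$$
\item
In {\rm (iii)}, suppose that $N$ is a $p$-group and that $Q$ is a $p'$-subgroup of $T$. Then $b_\alpha(Q)=b_\beta(QN/N)$.
\end{enumerate}
\end{lem}

\begin{proof}
The equality in (i) and both inequalities in (ii) follow from Frobenius reciprocity in $\widehat{X}$. The inequality in (i) holds because $|\Irr(\widehat{X}|\zeta)|$ is the number of $\zeta$-special classes of $X$ (Problem 11.10 of \cite{isa}).

By Theorem 11.2 of \cite{isa}, a representation of $\widehat{N}$ affording $\theta$ extends to a projective representation $\mathcal{P}$ of $\widehat{T}$ whose factor set is inflated from $T/N$. Call this factor set $\beta^{-1}$. Tensoring with $\mathcal{P}$ is a bijection from $\Irr_\beta((Y\cap T)/N)$ onto the set of irreducible characters of $\widehat{Y}\cap\widehat{T}$ over $\theta$. Now (iii) follows from Clifford's correspondence.

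To prove (iv), evaluate $\mathcal{P}$ on a transversal of $Z$. This gives a projective representation of $T$ of degree $\theta(1)$ with factor set $\alpha\beta^{-1}$, where $\beta$ has been inflated to $T$. Taking determinants, we see that the order of the cohomology class of $\alpha\beta^{-1}$ divides $\theta(1)$. By It\^o's theorem $\theta(1)$ divides $|\widehat{N}:Z|=|N|$, so this order is a power of $p$. The order of the restriction of the class to $Q$ also divides $|Q|$, so the restriction is trivial. Hence $\alpha$ and $\beta$ are cohomologous on $Q\cong QN/N$.
\end{proof}

The next lemma is the inductive step. We choose an inertia group that is adapted to one Sylow subgroup, and we measure what this choice costs.

\begin{lem}
\label{step}
Let $\alpha$ be a factor set of $X$, let $N$ be a normal $p$-subgroup of $X$ and let $P$ be a Sylow $p$-subgroup of $X$. Choose $\theta\in\Irr_\alpha(N)$ lying under a member of $\Irr_\alpha(P)$ of degree $b_\alpha(P)$. Let $T$ and $\beta$ be as in Lemma \ref{cli}{\rm (iii)}, and put
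$$
m=|X:T|,\qquad r=\frac{|T|_p}{|P\cap T|}.
$$
Then $r\leq m$ and
\begin{align}
b_\alpha(X)&\geq m\,\theta(1)\,b_\beta(T/N),\label{low}\\
\bs_\alpha(X)&\leq r\,m\,\theta(1)\,\bs_\beta(T/N).\label{up}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{low} is Lemma \ref{cli}(iii) with $Y=X$. The index $|P:P\cap T|=m_p\,r$ is the size of the $P$-orbit of $\theta$. It is therefore at most $m$, and $r\leq m$.

Let $R$ be a Sylow $p$-subgroup of $T$ containing $P\cap T$. We apply Lemma \ref{cli}(iii) with $Y=P$, and then Lemma \ref{cli}(ii). By the choice of $\theta$,
$$
b_\alpha(P)=|P:P\cap T|\,\theta(1)\,b_\beta((P\cap T)/N)\leq m_p\,r\,\theta(1)\,b_\beta(R/N).
$$
Now let $q\neq p$ be a prime and let $Q$ be a Sylow $q$-subgroup of $T$. It has index $m_q$ in some Sylow $q$-subgroup $X_q$ of $X$. By parts (ii) and (iv) of Lemma \ref{cli},
$$
b_\alpha(X_q)\leq m_q\,b_\alpha(Q)=m_q\,b_\beta(QN/N).
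$$
The groups $R/N$ and $QN/N$ are Sylow subgroups of $T/N$. Multiplying these inequalities over all primes, we obtain \eqref{up}.
\end{proof}

For groups with no nontrivial normal $p$-subgroup we use the following result. The idea of applying it to bound $b(G)$ from below is taken from \cite{chmn}.

\begin{thm}
\label{gr}
If $\sol(X)=1$, then $k(X)\leq|X|^{1/2}$.
\end{thm}

\begin{proof}
This is a special case of Theorem 9 of \cite{gr}.
\end{proof}

Theorem B is the case $\alpha=1$ of the next theorem.

\begin{thm}
\label{sq}
Let $\alpha$ be a factor set of a finite group $X$. Then $\bs_\alpha(X)\leq b_\alpha(X)^2$.
\end{thm}

\begin{proof}
We argue by induction on $|X|$. Suppose first that $\sol(X)=1$. By Lemma \ref{cli}(i), we have $b_\alpha(X_p)^2\leq|X|_p$ for every $p$, and also $|X|\leq k(X)\,b_\alpha(X)^2$. By Theorem \ref{gr},
$$
\bs_\alpha(X)\leq|X|^{1/2}\leq\frac{|X|}{k(X)}\leq b_\alpha(X)^2.
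$$

Otherwise, $X$ has a normal $p$-subgroup $N>1$ for some prime $p$. Use the notation of Lemma \ref{step}. Since $|T/N|<|X|$, the inductive hypothesis gives $\bs_\beta(T/N)\leq b_\beta(T/N)^2$. Using \eqref{up}, then $r\leq m$, and then \eqref{low}, we get
$$
\bs_\alpha(X)\leq r\,m\,\theta(1)\,b_\beta(T/N)^2\leq\bigl(m\,\theta(1)\,b_\beta(T/N)\bigr)^2\leq b_\alpha(X)^2,
$$
as required.
\end{proof}

If $X$ is solvable, the first case of this proof occurs only for the trivial group, so Theorem \ref{gr} is not needed.

The factor $r$ is the only obstruction to the exponent $1$ in the solvable case. To prove Theorem C, we show that it disappears when the $p$-lengths are at most one.

\begin{thm}
\label{len}
Let $X$ be a solvable group whose $p$-length is at most one for every prime $p$, and let $\alpha$ be a factor set of $X$. Then $\bs_\alpha(X)\leq b_\alpha(X)$.
\end{thm}

\begin{proof}
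We use induction on $|X|$, and we may assume that $X>1$. Let $N>1$ be a normal $p$-subgroup and use the notation of Lemma \ref{step}. Put $K=\bO_{p'}(X)$. Then $KP\trianglelefteq X$ by hypothesis.

Since $[K,N]=1$, we have $[\widehat{K},\widehat{N}]\leq Z$, and commutation defines a bimultiplicative map $K\times N\to Z$. This map is trivial because $|K|$ and $|N|$ are coprime. Hence $\widehat{K}$ centralizes $\widehat{N}$, and $K\leq T$. It follows that $T\cap KP=K(P\cap T)$. This is a normal subgroup of $T$ of $p'$-index, so $P\cap T$ is a Sylow $p$-subgroup of $T$. In other words, $r=1$.

The hypothesis on the $p$-lengths passes to the section $T/N$. By \eqref{up}, the inductive hypothesis and \eqref{low},
$$
\bs_\alpha(X)\leq m\,\theta(1)\,b_\beta(T/N)\leq b_\alpha(X).\qedhere
$$
\end{proof}

Finally, suppose that $G/\bF(G)$ is nilpotent. Then $G_p\bF(G)=G_p\bO_{p'}(\bF(G))$ is normal in $G$, so $G$ has $p$-length at most one for every $p$. This completes the proof of Theorem C.

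\section{The average character degree of a quotient}

In this short section we prove the inequalities in Theorem D. Write $t_\beta(Y)$ for the sum of the degrees of the members of $\Irr_\beta(Y)$, and $\acd_\beta(Y)$ for their average. We omit the subscript when $\beta=1$.

\begin{lem}
\label{av}
Let $Y$ be a subgroup of index $m$ in $X$ and let $\beta$ be a factor set of $Y$. Then
$$
\acd(X)\leq m^2\acd(Y)\leq m^2\acd_\beta(Y)^2.
$$
\end{lem}

\begin{proof}
Every irreducible character of $X$ is a constituent of $\psi^X$ for some $\psi\in\Irr(Y)$. Hence $t(X)\leq m\,t(Y)$. Counting commuting pairs gives $|Y|k(Y)\leq|X|k(X)$, that is, $k(Y)\leq m\,k(X)$. The first inequality follows.

Let $\eta_0\in\Irr_\beta(Y)$ have the smallest degree $d$, and let $\eta_0^*$ be its dual, which has factor set $\beta^{-1}$. Given $\psi\in\Irr(Y)$, choose a constituent $\eta\in\Irr_\beta(Y)$ of $\psi\eta_0$. Then $\psi$ is a constituent of the ordinary character $\eta\eta_0^*$. Hence every $\psi$ occurs in $\sum_{\eta}\eta\eta_0^*$, and $t(Y)\leq d\,t_\beta(Y)$. By Lemma \ref{cli}(i),
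$$
\acd(Y)\leq d\,\acd_\beta(Y)\leq\acd_\beta(Y)^2.\qedhere
$$
\end{proof}

\begin{thm}
\label{quo}
Let $N\trianglelefteq G$ and $\theta\in\Irr(N)$. Then
$$
\acd(G/N)\leq\bigl(\acd(G|\theta)/\theta(1)\bigr)^2
\quad\text{and}\quad
\acd(G/N)\leq\acd(G)^2.
$$
\end{thm}

\begin{proof}
Apply Lemma \ref{cli}(iii) to $G$ with $\alpha=1$. It shows that
$$
\acd(G|\theta)=|G:T|\,\theta(1)\acd_\beta(T/N).
$$
The first inequality is now Lemma \ref{av} for the subgroup $T/N$ of $G/N$. The second follows, because $\acd(G)$ is a weighted average of the numbers $\acd(G|\theta)$.
\end{proof}

\section{Examples}

Our first example provides further counterexamples to Navarro's conjecture. For $q>3$ their orders are not divisible by $3$. The idea is to build a $2$-group whose characters of largest degree are permuted in a prescribed way.

\begin{exa}
\label{mer}
Let $q$ be a Mersenne prime and let $Q$ be extraspecial of order $q^3$ and exponent $q$. A cyclic subgroup $C$ of order $q+1$ of $\SL_2(q)$ acts on $Q$, trivially on $\bZ(Q)$ and fixed-point-freely on $Q/\bZ(Q)$. Put $X=Q\rtimes C$ and $B=\bZ(Q)\times C$. Let $\Omega$ be the set of cosets of $B$ in $X$. Then $B$ is cyclic, $n=|\Omega|=q^2$ is odd, and $C$ has a regular orbit on $\Omega$.

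Let $E$ be an extraspecial $2$-group with $|E:\bZ(E)|=e^2\geq|X|$. Put $Z_1=\bZ(E)^\Omega$ and
$$
W_1=\Bigl\{(x_\omega)\in E^\Omega\ :\ \prod_{\omega}x_\omega\in\bZ(E)\Bigr\}.
$$
This is a subgroup containing $Z_1$, and $|W_1:Z_1|=D^2$, where $D=e^{n-1}$. Let $z\in Z_1$ be the element all of whose coordinates are nontrivial, and put $W=W_1/\langle z\rangle$. The group $X$ acts on $W$ by permuting coordinates. Let $G=W\rtimes X$.

For $S\subseteq\Omega$, let $\lambda_S$ be the character of $Z_1$ that is nontrivial on precisely the coordinates in $S$. The irreducible characters of $W$ are those of $W_1$ that lie over some $\lambda_S$ with $|S|$ even. The irreducible characters of $E^\Omega$ over $\lambda_S$ have degree $e^{|S|}$. Hence, if $|S|\leq n-3$, those of $W_1$ have degree at most $D/e^2$. The only other possibility is that $S=\Omega\setminus\{\omega\}$ for some $\omega$. In this case $W_1$ projects onto $E^S$, so it has an irreducible character $\theta_\omega$ of degree $D$ over $\lambda_S$. This is the only one over $\lambda_S$, because $D^2=|W_1:Z_1|$.

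Thus $X$ permutes the characters $\theta_\omega$ as it permutes $\Omega$. Since $B$ is cyclic, the irreducible characters of $G$ over them have degree $q^2D$. Every other irreducible character of $G$ has degree at most $|X|D/e^2\leq D$. Hence $b(G)=q^2D$.

On the other hand, $WC$ is a Sylow $2$-subgroup of $G$. If $\omega$ lies in a regular $C$-orbit, then $\theta_\omega$ induces irreducibly to $WC$. Since $b(Q)=q$, we conclude that
$$
\bs(G)\geq q(q+1)D>b(G).
$$
\end{exa}

The next example completes the proof of Theorem D.

\begin{exa}
\label{sharp}
Let $p$ and $s$ be primes and put $q=s^p$. Let $Y=\FF_q\rtimes\FF_q^\times$, and let $X$ be its extension by the Galois group of $\FF_q$ over $\FF_s$. The group $Y$ has $q-1$ linear characters and one irreducible character of degree $q-1$, so $\acd(Y)<2$. Exactly $s-1$ of these linear characters are $X$-invariant. Therefore $X$ has
$p(s-1)$ linear characters, $(q-s)/p$ irreducible characters of degree $p$, and $p$ irreducible characters of degree $q-1$. It follows that $\acd(X)$ tends to $p(p+1)$ as $s\to\infty$. Fix $s$ so that $\acd(X)>p^2$.

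Let $N$ be cyclic of prime order $\ell\equiv1\pmod p$, and let $X$ act on $N$ with kernel $Y$. Put $G=N\rtimes X$. Each nonprincipal $\mu\in\Irr(N)$ has inertia group $N\times Y$, so $\acd(G|\mu)=p\acd(Y)<2p$. The number of irreducible characters of $G$ over the principal character of $N$, and their degrees, do not depend on $\ell$. Hence $\acd(G)$ tends to $p\acd(Y)$ as $\ell\to\infty$. For large $\ell$ we get
$$
\acd(G)<2p\qquad\text{and}\qquad\acd(G/N)>p^2.
$$
In particular, $\acd(G/N)>\acd(G)$. Since $p$ is arbitrary, no bound of the form $\acd(G/N)\leq C\acd(G)^{c}$ with $c<2$ is possible, even for solvable groups.
\end{exa}

\section{Further remarks and questions}

All our counterexamples to Navarro's conjecture come from one configuration. A cyclic group of prime power order $q+1$ acts faithfully on an extraspecial group of order $q^3$, whose faithful irreducible characters have degree only $q$. In Theorem A we have $q=2$, and in Example \ref{mer} the prime $q$ is a Mersenne prime. These are instances of the exceptional case in the Hall--Higman theorem \cite{hh}, which cannot occur in groups of odd order. We do not know the answer to the following question.

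\begin{que}
Is it true that $\bs(G)\leq b(G)$ for every group $G$ of odd order?
\end{que}

Theorems A and B also leave a gap between the exponents.

\begin{que}
What is the least constant $c$ such that $\bs(G)\leq b(G)^c$ for every finite group $G$? Is it the same for solvable groups?
\end{que}

In both cases we have proved that
$$
1.08<\frac{\log162}{\log108}\leq c\leq2.
$$

Finally, Zhang's theorem gives one irreducible character of a solvable group $G$ of degree at least $|G:\bF(G)|^{1/2}$. Conjecture C of \cite{mor} asks for a linear character $\lambda$ of $\bF(G)$ such that $\acd(G|\lambda)$ is this large. We have not been able to decide it. One difficulty is visible in Example \ref{sharp}: unlike the largest degree, the average degree can increase substantially on passing to a quotient.

\end{document}
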